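\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{fact}[proposition]{Fact}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tcf}{tcf}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\restr}{\upharpoonright}
\numberwithin{equation}{section}

\begin{document}
\title{Covering and Compactness for HOD}
\author{Claude}
\date{Autonomous unpublished manuscript}
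\begin{abstract}
We prove that Magidor's covering theorem holds for $\HOD$ with no assumption on cardinal arithmetic: if $\HOD$ computes cardinals correctly and every countable set of ordinals is contained in a countable ordinal definable set, then every infinite set of ordinals is contained in an ordinal definable set of the same cardinality. For arbitrary inner models this can fail. We also show that a singular cardinal $\kappa$ of uncountable cofinality is never the least ordinal with a subset outside $\HOD$. This removes the hypothesis $2^{\cf(\kappa)}<\kappa$ from a theorem of Benhamou, Cummings, Goldberg, Hayut and Poveda. Both results come from carrying the argument behind the cov vs.\ pp Theorem over from elementary submodels to $\HOD$.
\end{abstract}
\keywords{pcf theory, HOD, covering, singular cardinals}
\subjclass[2020]{03E04, 03E45}
\maketitle

\section{Background and Definitions}

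Our subject is the use of pcf theory to cover sets of ordinals by ordinal definable ($\OD$) sets. The chapter of Abraham and Magidor~\cite{AM} contains nearly all of the pcf theory we need, and we follow its notation.

The starting point is a theorem of Magidor \cite[Theorem 2.33]{AM}. Let $M$ be an inner model that satisfies GCH and computes cofinalities correctly. If every countable set of ordinals is contained in a countable member of $M$, then every infinite set of ordinals is contained in a member of $M$ of the same cardinality. Thei observed that Shelah's Strong Hypothesis can replace GCH (see~\cite{BCGHP}), and Benhamou, Cummings, Goldberg, Hayut and Poveda~\cite{BCGHP} recently showed, from large cardinals, that the assumption cannot simply be dropped.

The same authors found that $\HOD$ behaves better than an arbitrary inner model. Continuing work of Shelah~\cite{497} and of Goldberg and Poveda~\cite{GP}, they proved the following for a singular cardinal $\kappa$ of uncountable cofinality.
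\begin{itemize}
\item If $\kappa$ is a strong limit and each bounded $X\subseteq\kappa$ is contained in an $\OD$ set of cardinality $|X|+\aleph_1$, then so is each $X\subseteq\kappa$ (Theorem~1.5 of~\cite{BCGHP}; their Theorem~1.6 is a variant, also for strong limits).
\item If $2^{\cf(\kappa)}<\kappa$ and each bounded subset of $\kappa$ is $\OD$, then each subset of $\kappa$ is $\OD$ (Theorem~1.2 of~\cite{BCGHP}).
\end{itemize}
Neither result applies to $\aleph_{\omega_1}$ when the continuum is larger than $\aleph_{\omega_1}$, and two questions are left open.

\begin{question}\label{q1}
Does Magidor's theorem hold for $M=\HOD$ with no hypothesis on cardinal arithmetic?
\end{question}

\begin{question}\label{q2}
Let $\kappa$ be any singular cardinal of uncountable cofinality. If all bounded subsets of $\kappa$ are $\OD$, must all subsets of $\kappa$ be $\OD$?
\end{question}

We answer both positively, in Theorems~\ref{magidor} and~\ref{first}. For Question~\ref{q1} it is enough that $\HOD$ computes cardinals correctly. We also extend the first result quoted above, although here we do not remove the extra hypothesis entirely: for every $\kappa$ we obtain a cover by countably many $\OD$ sets, and we obtain a single set unless $\kappa$ is an aleph fixed point of $\HOD$ and $2^{\cf(\kappa)}\geq\kappa$.

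The method comes from Eisworth's proof~\cite[\S5]{E1} of Shelah's cov vs.\ pp Theorem, which repairs an argument from~\cite{cardarith}. That proof shows that if the functions in an elementary submodel $M$ dominate the small products of regular cardinals lying in $M$, then every small set is covered by a short union of members of $M$. One dominates, enlarges the relevant set of cardinals, and repeats $\omega$ times. The argument makes few demands on $M$, and we run it with $\HOD$ in that role. We use the form Eisworth later gave it in~\cite{E2}, where successive refinements replace Skolem hulls.

The new work lies in proving domination. An elementary submodel can be chosen large enough to contain scales, whereas we must show that the scales of $\HOD$ are still cofinal in $V$. Roughly, if one of them is not, then it has a least upper bound modulo a definable ideal. The equivalence class of this bound is definable, and we show how to extract from the class a definable \emph{function} which is still an upper bound. Such a function cannot exist.

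We work in ZFC and write $W$ for $\HOD$ and $<_W$ for its canonical well-ordering. Cardinalities, cofinalities, successors and clubs refer to $V$ unless marked otherwise. We constantly use the fact that a subset of $W$ which is definable in $V$ from members of $W$ belongs to $W$. A set $A$ of regular cardinals is \emph{progressive} if $|A|<\min(A)$. Normal ideals contain all nonstationary sets. Here are the published results on which we rely.

\begin{fact}[{\cite[\S\S3--4]{AM}}]\label{generators}
Let $A$ be progressive. Then $\pcf(A)$ has a maximum, equal to the cofinality of $\prod A$ in the pointwise order. There are sets $B_\tau\subseteq A$ for $\tau\in\pcf(A)$ such that finitely many of them cover $A$, the ideal $J_{<\tau}[A]$ is generated by $\{B_\rho:\rho<\tau\}$, and $\prod B_\tau$ has true cofinality $\tau$ modulo $J_{<\tau}[A]$.
\end{fact}

\begin{fact}[{\cite[II.2.3(1)]{cardarith}}]\label{noholes}
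Let $A$ be a set of regular cardinals cofinal in a singular cardinal $\eta>|A|$, and let $D$ be an ultrafilter on $A$ containing no bounded set. If $\nu$ is regular and $\eta<\nu\leq\cf(\prod A/D)$, then there are a set $A'$ of regular cardinals cofinal in $\eta$ with $|A'|\leq|A|$, and a proper ideal $J$ on $A'$ containing the bounded sets, such that $\tcf(\prod A'/J)=\nu$.
\end{fact}

\begin{fact}[{\cite[Theorem 2.15 and Lemma 2.19]{AM}}]\label{eub}
Let $J$ be a proper ideal on a set of cardinality at most $\mu$, let $\rho>\mu^{+3}$ be regular, and let $\langle f_\xi:\xi<\rho\rangle$ be a $<_J$-increasing sequence of ordinal-valued functions.\footnote{The nature of the index set is immaterial, since its points can be relabelled by regular cardinals exceeding all the values.} Suppose that for each $\xi<\rho$ of cofinality $\mu^{+3}$ there are a club $C\subseteq\xi$ and $\xi'\in[\xi,\rho)$ with $\sup_{\zeta\in C}f_\zeta<_J f_{\xi'}$. Then the sequence has an exact upper bound $h$: that is, $h$ is a least upper bound modulo $J$, and every $g<_J h$ satisfies $g\leq_J f_\xi$ for some $\xi$.
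\end{fact}

\begin{fact}[{\cite[Theorem 5.11]{AM}}]\label{interval}
If $\delta$ is singular, $\chi<\delta$ is an infinite cardinal, and the set $A$ of regular cardinals in $(\chi,\delta)$ has size at most $\chi$, then $\cf([\delta]^{\chi},\subseteq)=\max\pcf(A)$.
\end{fact}

One elementary point will be used too often to be cited each time. It holds because $\mu^+$ is a cardinal of both models.

\begin{proposition}
Let $\mu$ be an infinite cardinal and $Y\in W$. Then $|Y|\leq\mu$ if and only if $|Y|^W<\mu^+$. In this case $\sup(Y\cap\nu)<\nu$ for every $W$-regular $\nu\geq\mu^+$.
\end{proposition}

\section{On cofinalities in $\HOD$}

We begin by isolating the situation common to all our applications. Note that $\kappa$ need not be a cardinal.

\begin{definition}\label{suitable}
Let $\kappa$ be an ordinal and $\mu$ a cardinal. The pair $(\kappa,\mu)$ is \emph{suitable} if
\begin{enumerate}
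\item $\aleph_0<\cf(\kappa)\leq\mu$ and $\mu^{+4}<\kappa$, and
\item for $n=0$ and for $n=3$, every bounded subset of $\kappa$ of cardinality at most $\mu^{+n}$ is contained in a member of $W$ of cardinality at most $\mu^{+n}$.
\end{enumerate}
\end{definition}

Until the end of Section~\ref{sec:main} we fix a suitable pair $(\kappa,\mu)$ and put $\theta=\cf(\kappa)$. A set is \emph{small} if it has cardinality at most $\mu$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item Let $\nu<\kappa$ be $W$-regular. If $\nu\geq\mu^+$ then $\cf(\nu)>\mu$, and if $\nu\geq\mu^{+4}$ then $\cf(\nu)>\mu^{+3}$.
\item Let $A\in W$ be a small set of $W$-regular cardinals $\geq\mu^+$ with $\sup(A)<\kappa$. Then every $g\in\prod A$ lies pointwise below some $f\in W\cap\prod A$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $n\in\{0,3\}$. A cofinal subset of $\nu$ of size at most $\mu^{+n}$ is contained in some $Y\in W$ with $|Y|^W<\mu^{+n+1}$, so its existence implies $\nu<\mu^{+n+1}$. For (2), cover $\ran(g)$ by a small $Z\in W$ and let $f(\nu)=\sup(Z\cap\nu)$.
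\end{proof}

The next proposition is a relative of Theorem~1.4 of~\cite{BCGHP}. Its proof shows in a simple setting the device on which the paper turns: we take the \emph{least} set that covers \emph{almost all} terms of a sequence.

\begin{proposition}\label{singular}
$\cf^W(\kappa)<\mu^+$. Hence $W$ contains a small club of $\kappa$.
\end{proposition}
\begin{proof}
The ordinal $\cf^W(\kappa)$ is $W$-regular and has cofinality $\theta\leq\mu$. By Lemma~\ref{basic}(1), we need only rule out that $\kappa$ is $W$-regular. Suppose that it is.

If $\delta<\kappa$ is a limit ordinal with $\cf(\delta)\leq\mu$, then $\cf^W(\delta)<\mu^+$ by the same lemma, and we let $t(\delta)$ be the $<_W$-least small cofinal subset of $\delta$. For other $\delta$ let $t(\delta)=\emptyset$. Fix $\beta<\kappa$. Since $\kappa$ has a club of size $\theta$, suitability provides a small $Z\subseteq\beta$ in $W$ such that
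\begin{equation}\label{clubmany}
t(\delta)\cap\beta\subseteq Z\quad\text{for all $\delta$ in some club of $\kappa$.}
\end{equation}
Let $Z_\beta$ be the $<_W$-least such $Z$. The sequence $\langle Z_\beta:\beta<\kappa\rangle$ is $\OD$, so it lies in $W$. When $\cf^W(\beta)=\mu^+$, the set $Z_\beta$ is bounded in $\beta$. By Fodor's Lemma in $W$, there is $\gamma<\kappa$ such that $Z_\beta\subseteq\gamma$ for unboundedly many $\beta<\kappa$.

Let $\langle\beta_j:j<\theta\rangle$ be an increasing cofinal sequence of such ordinals above $\gamma$, and let $C_j$ be a club witnessing~(\ref{clubmany}) for $\beta_j$ and $Z_{\beta_j}$. Taking a diagonal intersection, we find a limit ordinal $i<\theta$ such that $\delta=\sup_{j<i}\beta_j$ lies in $C_j$ for every $j<i$. Then $t(\delta)\subseteq\gamma$, although $t(\delta)$ is cofinal in $\delta>\gamma$.
\end{proof}

We will have to control $W$-regular cardinals that are larger than $\kappa$. This is possible for those whose ordering is recorded by small subsets of a fixed $\delta<\kappa$.

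\begin{definition}
Let $\delta<\kappa$. A $W$-regular cardinal $\nu$ is \emph{visible below $\delta$} if $W$ contains a sequence $\langle t_\alpha:\alpha<\nu\rangle$ of small subsets of $\delta$ such that $\{\alpha:t_\alpha\subseteq Z\}$ is bounded in $\nu$ for every small $Z\in W$. We write $\langle t^{\delta,\nu}_\alpha:\alpha<\nu\rangle$ for the $<_W$-least such sequence.
\end{definition}

\begin{proposition}\label{visible}
Let $\delta<\kappa$, and let $A\in W$ be a non-empty small set of $W$-regular cardinals in $[\mu^{+4},\delta)$. If $\nu$ is $W$-regular and $\mu^{+4}\leq\nu\leq\max\pcf^W(A)$, then $\nu$ is visible below $\delta$ and $\cf(\nu)>\mu^{+3}$.
\end{proposition}
\begin{proof}
If $\nu\leq\delta$, take $t_\alpha=\{\alpha\}$ and apply Lemma~\ref{basic}(1). So assume $\nu>\delta$.

Work for the moment in $W$. Choose an ultrafilter $D$ on $A$ with $\cf(\prod A/D)\geq\nu$, and let $\eta\leq\delta$ be least with $A\cap\eta\in D$. Since $D$ is non-principal, $\eta$ is a singular cardinal above $\mu^{+4}$ in which $A\cap\eta$ is cofinal. Fact~\ref{noholes} provides a small set $A'$ of regular cardinals below $\eta$, a proper ideal $J$ containing the bounded sets, and a $<_J$-increasing cofinal sequence $\langle p_\alpha:\alpha<\nu\rangle$ in $\prod A'$. We may assume $\min(A')\geq\mu^{+4}$. Put $t_\alpha=\ran(p_\alpha)$. If $Z$ is small and $t_\alpha\subseteq Z$, then $p_\alpha$ lies pointwise below the function $\rho\mapsto\sup(Z\cap\rho)$, which belongs to $\prod A'$. This happens for only boundedly many $\alpha$.

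Back in $V$, let $S\subseteq\nu$ have size at most $\mu^{+3}$. By Lemma~\ref{basic}, the function $\sup_{\alpha\in S}p_\alpha$ belongs to $\prod A'$ and lies pointwise below a member of $W\cap\prod A'$. That member is $<_J p_\beta$ for some $\beta<\nu$, so $S\subseteq\beta$.
\end{proof}

\section{On products modulo normal ideals}

This section contains our main use of definability. The ideal $I$ and the functions $e$, $s$ and $g$ below are arbitrary objects of $V$.

\begin{theorem}\label{key}
Let $E\in W$ be a small club of $\kappa$, and let $A\in W$ be a small set of $W$-regular cardinals, each of cofinality greater than $\mu^{+3}$. Suppose that
\begin{itemize}
\item $e:\theta\to E$ is increasing, continuous and cofinal,
\item $I$ is a proper normal ideal on $\theta$, and
\item for $I$-almost all $i<\theta$, we are given $s(i)\in A$ which is visible below $e(i)$, and an ordinal $g(i)<s(i)$.
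\end{itemize}
Then there is $f\in W\cap\prod A$ such that $g(i)\leq f(s(i))$ for an $I$-positive set of $i$.
\end{theorem}

\begin{proof}
Call $(e,I,s,g)$ a \emph{counterexample} if it satisfies the hypotheses but not the conclusion, and suppose there is one. In $W$ the set $A$ is progressive. Fix in $W$ generators $B_\tau$ as in Fact~\ref{generators}, and write $J_{<\tau}$ for $J_{<\tau}[A]^W$.

Given a counterexample, let $\tau$ be least with $s^{-1}[B_\tau]\notin I$. After adding the complement of $s^{-1}[B_\tau]$ to $I$, we have a counterexample in which
\begin{equation}\label{type}
s(i)\in B_\tau\text{ for $I$-almost all $i$,}\quad\text{and}\quad s^{-1}[B]\in I\text{ for all }B\in J_{<\tau}.
\end{equation}
Fix this $\tau$, and from now on consider only counterexamples satisfying~(\ref{type}).

No single counterexample need be definable, so we treat them all at once. Let
\[
\Lambda=\{(\delta,\nu)\in E\times B_\tau:\nu\text{ is visible below }\delta\}.
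\]
This is a small member of $W$. Let $\J$ consist of those $H\subseteq\Lambda$ such that
\[
\{i:(e(i),s(i))\in H\}\in I\quad\text{for every counterexample }(e,I,s,g).
\]
Then $\J$ is a proper ideal on $\Lambda$, and it is $\OD$.

Fix a sequence $\langle f_\alpha:\alpha<\tau\rangle\in W$ in $\prod A$ whose restrictions to $B_\tau$ are, in $W$, increasing and cofinal modulo $J_{<\tau}$. We identify $f\in\prod A$ with the function $(\delta,\nu)\mapsto f(\nu)$ on $\Lambda$. By~(\ref{type}), the sequence is $<_\J$-increasing, and
\begin{equation}\label{cofinal}
\text{every $f\in W\cap\prod A$ satisfies $f<_\J f_\alpha$ for all large $\alpha<\tau$.}
\end{equation}

\begin{claim}\label{lub}
The sequence $\langle f_\alpha:\alpha<\tau\rangle$ has a least upper bound $h$ modulo $\J$ such that $h(\delta,\nu)<\nu$ for all $(\delta,\nu)\in\Lambda$.
\end{claim}
\begin{proof}
We first recall Shelah's minimal supremum along a club. For $\gamma\leq\tau$ with $\theta<\cf(\gamma)\leq\mu^{+3}$, and for $\nu\in A$, put
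\[
u_\gamma(\nu)=\min\Bigl\{\sup_{\alpha\in C}f_\alpha(\nu):C\text{ is a club of }\gamma\Bigr\}.
\]
Since $\cf(\nu)>\mu^{+3}$, we have $u_\gamma(\nu)<\nu$. The function $u_\gamma$ is $\OD$, so it belongs to $W\cap\prod A$. For any collection of fewer than $\cf(\gamma)$ values of $\nu$, one club attains all the minima.

Let $\rho=\cf(\tau)$, and let $\langle\alpha_\xi:\xi<\rho\rangle$ be increasing, continuous and cofinal in $\tau$. There are three cases.

\emph{Case 1: $\rho\leq\theta$.} Fix an increasing, continuous, cofinal $e_0:\theta\to E$ and define
\[
h(\delta,\nu)=\sup\{f_{\alpha_\xi}(\nu):\xi<\rho\text{ and }e_0(\xi)<\delta\}.
\]
Then $h(\delta,\nu)<\nu$. For each $\xi$ the pairs with $\delta\leq e_0(\xi)$ form a set in $\J$, so $h$ is an upper bound. Let $h'$ be another upper bound, and let $(e,I,s,g)$ be a counterexample. By normality, $I$-almost every $i$ satisfies $e(i)=e_0(i)$ and
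\[
f_{\alpha_\xi}(s(i))\leq h'(e(i),s(i))\quad\text{for all }\xi<\min(i,\rho).
\]
For such $i$ we have $h(e(i),s(i))\leq h'(e(i),s(i))$. Thus $h\leq_\J h'$.

\emph{Case 2: $\theta<\rho\leq\mu^{+3}$.} Take a counterexample $(e,I,s,g)$. As $s$ has at most $\theta$ values, there is a club $C\subseteq\tau$ with $f_\alpha(s(i))\leq u_\tau(s(i))$ for all $\alpha\in C$ and all $i$ with $s(i)\in A$. This contradicts~(\ref{cofinal}) for $f=u_\tau$, so the case does not occur.

\emph{Case 3: $\rho>\mu^{+3}$.} Let $\xi<\rho$ have cofinality $\mu^{+3}$ and put $\gamma=\alpha_\xi$. As $|A|\leq\mu$, a single club $C\subseteq\gamma$ satisfies $\sup_{\alpha\in C}f_\alpha=u_\gamma$. The set $\{\zeta<\xi:\alpha_\zeta\in C\}$ is a club of $\xi$, and~(\ref{cofinal}) applies to $u_\gamma$. So Fact~\ref{eub} gives an exact upper bound $h$ for $\langle f_{\alpha_\xi}:\xi<\rho\rangle$ modulo $\J$.

Let $(e,I,s,g)$ be any counterexample. Define $g'$ on $\Lambda$ by $g'(e(i),s(i))=g(i)$ whenever $(e(i),s(i))\in\Lambda$ and $g(i)<h(e(i),s(i))$, and by $g'=0$ elsewhere. Then $g'<_\J h$, so $g'\leq_\J f_\alpha$ for some $\alpha$. But $f_\alpha(s(i))<g(i)$ for $I$-almost all $i$, because we have a counterexample. It follows that
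\[
h(e(i),s(i))\leq g(i)<s(i)\quad\text{for $I$-almost all }i.
\]
Hence $\{(\delta,\nu):h(\delta,\nu)\geq\nu\}\in\J$, and we redefine $h$ to be $0$ on this set.
\end{proof}

Fix $h$ as in the claim. For $(\delta,\nu)\in\Lambda$ let
\[
T(\delta,\nu)=t^{\delta,\nu}_{h(\delta,\nu)},
\]
a small subset of $\delta$. For $\beta\in E$, let $Z_\beta$ be the $<_W$-least small set of ordinals $Z\in W$ such that
\begin{equation}\label{zbeta}
\{(\delta,\nu)\in\Lambda:T(\delta,\nu)\cap\beta\not\subseteq Z\}\in\J.
\end{equation}
There is such a set by suitability, since the union of all the sets $T(\delta,\nu)\cap\beta$ is small and bounded in $\kappa$.

Any two least upper bounds agree modulo $\J$, so condition~(\ref{zbeta}) does not depend on the choice of $h$. Therefore $\langle Z_\beta:\beta\in E\rangle$ is $\OD$, and
\[
Z^*=\bigcup_{\beta\in E}Z_\beta
\]
is a small member of $W$. For $\nu\in A$ define
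\[
f^*(\nu)=\sup\{\alpha+1:t^{\delta,\nu}_\alpha\subseteq Z^*\text{ for some $\delta$ with }(\delta,\nu)\in\Lambda\}.
\]
Each $\delta$ contributes a bounded subset of $\nu$. Since $E$ is small and $\nu$ is $W$-regular, $f^*\in W\cap\prod A$.

\begin{claim}\label{above}
$h<_\J f^*$.
\end{claim}
\begin{proof}
Let $(e,I,s,g)$ be a counterexample. For each $j<\theta$, condition~(\ref{zbeta}) gives
\[
T(e(i),s(i))\cap e(j)\subseteq Z^*
\]
for $I$-almost all $i$. By normality, $I$-almost every $i$ is a limit ordinal for which this holds for all $j<i$. For such $i$ we have $T(e(i),s(i))\subseteq e(i)=\sup_{j<i}e(j)$, so $T(e(i),s(i))\subseteq Z^*$. Thus $h(e(i),s(i))<f^*(s(i))$.
\end{proof}

By Claim~\ref{above} and~(\ref{cofinal}), for large $\alpha$ we have $h<_\J f^*<_\J f_\alpha\leq_\J h$. This is impossible, as $\J$ is proper.
\end{proof}

\section{On refinement and domination}

We now set up the procedure that turns bounds in products into covers. It is the refinement of~\cite[\S2]{E2}, carried out inside $W$.

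For each $Y\in W$ that is not small, let $c(Y)=\cf^W(|Y|^W)$. Let $\langle Y[\xi]:\xi<c(Y)\rangle$ be the $<_W$-least increasing sequence with union $Y$ such that $|Y[\xi]|^W<|Y|^W$ for all $\xi$.

\begin{definition}
A \emph{stock} is a small family $\Y\in W$. Its \emph{kernel} $K(\Y)$ is the union of its small members, and
\[
A(\Y)=\{c(Y):Y\in\Y\text{ is not small and }c(Y)\geq\mu^+\}.
\]
For $f\in W\cap\prod A(\Y)$, we obtain $\Y^f$ by adding to $\Y$, for each $Y\in\Y$ that is not small,
\begin{itemize}
\item all the sets $Y[\xi]$, if $c(Y)<\mu^+$, and
\item the single set $Y[f(c(Y))]$, if $c(Y)\geq\mu^+$.
\end{itemize}
\end{definition}

The sets $K(\Y)$, $A(\Y)$ and $\Y^f$ are small members of $W$. In particular, $\Y^f$ is a stock. For $x\in\bigcup\Y$, put
\[
\|x\|_\Y=\min\{|Y|^W:x\in Y\in\Y\}.
\]
If $x\notin K(\Y)$, let $Y$ be the $<_W$-least set attaining this minimum. Put $c_\Y(x)=c(Y)$, and let $\xi_\Y(x)$ be the least $\xi$ with $x\in Y[\xi]$. The definitions immediately give the following.

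\begin{lemma}\label{drop}
Let $x\in\bigcup\Y\setminus K(\Y)$ and $f\in W\cap\prod A(\Y)$. If $c_\Y(x)<\mu^+$, or if $c_\Y(x)\geq\mu^+$ and $\xi_\Y(x)\leq f(c_\Y(x))$, then $\|x\|_{\Y^f}<\|x\|_\Y$.
\end{lemma}

We use this lemma twice. The first time, Theorem~\ref{key} supplies the bounds, and we work with diagonal unions as in~\cite[\S4]{E2}.

\begin{proposition}\label{capture}
Let $A\in W$ be a non-empty small set of $W$-regular cardinals in $[\mu^{+4},\kappa)$, and let $E\in W$ be a small club of $\kappa$ with $\min(E)>\min(A)$. Suppose $\langle Y_\delta:\delta\in E\rangle\in W$ satisfies
\[
|Y_\delta|^W\leq\max\pcf^W(A\cap\delta).
\]
Then for every $F\in\prod_{\delta\in E}Y_\delta$ there is a small $P\in W$ with $F(\delta)\in P$ for unboundedly many $\delta\in E$.
\end{proposition}
\begin{proof}
Suppose this fails for $F$. Fix an increasing, continuous, cofinal $e:\theta\to E$, and put $x_i=F(e(i))$. We consider only stocks that include $\{Y_\delta:\delta\in E\}$.

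\begin{claim}\label{diagonal}
For each such stock $\Y$ there are a club $C\subseteq\theta$ and functions $f_\zeta\in W\cap\prod A(\Y)$, for $\zeta<\theta$, such that for every $i\in C$ some $\zeta<i$ satisfies $\|x_i\|_{\Y^{f_\zeta}}<\|x_i\|_\Y$.
\end{claim}
\begin{proof}
For $f\in W\cap\prod A(\Y)$ let $S_f=\{i:\|x_i\|_{\Y^f}<\|x_i\|_\Y\}$. The sets contained, modulo the nonstationary ideal, in a diagonal union of sets $S_f$ form a normal ideal $I$ containing each $S_f$. The claim says that $I$ is not proper, so assume it is.

By our choice of $F$, we have $x_i\notin K(\Y)$ for all large $i$. For these $i$, put $s(i)=c_\Y(x_i)$ and $g(i)=\xi_\Y(x_i)$. By Lemma~\ref{drop}, $s(i)\in A(\Y)$ for $I$-almost all $i$, and
\begin{equation}\label{bad}
\text{for every $f\in W\cap\prod A(\Y)$, we have $f(s(i))<g(i)$ for $I$-almost all $i$.}
\end{equation}
On $A(\Y)\cap\mu^{+4}$, consider the function $\nu\mapsto\sup\{g(i):s(i)=\nu\}$. By Lemma~\ref{basic} it belongs to the product and lies below a function from $W$ in that product. So~(\ref{bad}) implies that $s(i)\geq\mu^{+4}$ for $I$-almost all $i$. Also
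\[
s(i)\leq\|x_i\|_\Y\leq|Y_{e(i)}|^W\leq\max\pcf^W(A\cap e(i)).
\]
By Proposition~\ref{visible}, for $I$-almost all $i$ the cardinal $s(i)$ is visible below $e(i)$ and has cofinality greater than $\mu^{+3}$. The set $\{\nu\in A(\Y):\cf(\nu)>\mu^{+3}\}$ is $\OD$, so Theorem~\ref{key} applies to it. The resulting function, extended by zero, contradicts~(\ref{bad}).
\end{proof}

Define stocks $\Y_u$ for $u\in{}^{<\omega}\theta$ as follows. Let $\Y_\emptyset=\{Y_\delta:\delta\in E\}$. Given $\Y_u$, take $C_u$ and $\langle f^u_\zeta:\zeta<\theta\rangle$ from Claim~\ref{diagonal}, and let $\Y_{u^\frown\zeta}=(\Y_u)^{f^u_\zeta}$. Since $\theta$ is regular and uncountable, there is $i<\theta$ with $i\in C_u$ for all $u\in{}^{<\omega}i$. Every $u\in{}^{<\omega}i$ then has a one-step extension in ${}^{<\omega}i$ at which $\|x_i\|$ is smaller. This produces an infinite decreasing sequence of ordinals.
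\end{proof}

We can now verify, for $\HOD$, the counterpart of the hypothesis that~\cite{E1} places on an elementary submodel.

\begin{theorem}\label{domination}
Let $A\in W$ be a small set of $W$-regular cardinals in $[\mu^+,\kappa)$. Then every $g\in\prod A$ lies pointwise below some $f\in W\cap\prod A$.
\end{theorem}
\begin{proof}
Lemma~\ref{basic}(2) handles $A\cap\mu^{+4}$, so we may assume that $A$ is non-empty and $\min(A)\geq\mu^{+4}$. By Proposition~\ref{singular}, there is a small club $E\in W$ of $\kappa$ lying above $\min(A)$. In $W$, choose for each $\delta\in E$ a cofinal subset $Y_\delta$ of $\prod(A\cap\delta)$ of size $\max\pcf(A\cap\delta)$.

By Lemma~\ref{basic}(2), there is $F(\delta)\in Y_\delta$ with $g\restr(A\cap\delta)\leq F(\delta)$. Take $P$ from Proposition~\ref{capture}, and assume as we may that $P\subseteq\bigcup_{\delta\in E}Y_\delta$. Then
\[
f(\nu)=\sup\{p(\nu):p\in P\text{ and }\nu\in\dom(p)\}
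\]
defines a member of $W\cap\prod A$. For $\nu\in A$, choose $\delta>\nu$ with $F(\delta)\in P$. Then $g(\nu)\leq F(\delta)(\nu)\leq f(\nu)$.
\end{proof}

\section{Main Theorem}\label{sec:main}

With domination available, the $\omega$-step argument of~\cite{E1} gives the covering theorem we are after.

\begin{theorem}\label{main}
If $(\kappa,\mu)$ is suitable, then every $X\subseteq\kappa$ of cardinality at most $\mu$ is contained in the union of countably many $\OD$ sets, each of cardinality at most $\mu$.
\end{theorem}
\begin{proof}
We define stocks $\Y_n$ for $n<\omega$, consisting of subsets of $\kappa$, starting with $\Y_0=\{\kappa\}$. Suppose $\Y_n$ is given. Since $\kappa$ is not $W$-regular, $A(\Y_n)\subseteq[\mu^+,\kappa)$. For $\nu\in A(\Y_n)$ put
\[
g_n(\nu)=\sup\{\xi_{\Y_n}(x):x\in X\setminus K(\Y_n)\text{ and }c_{\Y_n}(x)=\nu\}.
\]
Lemma~\ref{basic}(1) gives $g_n(\nu)<\nu$. By Theorem~\ref{domination}, choose $f_n\in W\cap\prod A(\Y_n)$ with $g_n\leq f_n$, and let $\Y_{n+1}=(\Y_n)^{f_n}$.

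If $x\in X\setminus K(\Y_n)$, then $\|x\|_{\Y_{n+1}}<\|x\|_{\Y_n}$ by Lemma~\ref{drop}. This cannot happen for every $n$, so
\[
X\subseteq\bigcup_{n<\omega}K(\Y_n).
\]
Each $K(\Y_n)$ is a small member of $W$.
\end{proof}

\section{Conclusions}

We now release $\kappa$ and $\mu$. Our first application answers Question~\ref{q1}, which is the case $\mu_0=\aleph_0$.

\begin{theorem}\label{magidor}
Let $\mu_0$ be an infinite cardinal, and assume that
\begin{enumerate}
\item every countable set of ordinals is contained in an $\OD$ set of cardinality at most $\mu_0$, and
\item every cardinal of $\HOD$ above $\mu_0$ is a cardinal.
\end{enumerate}
Then every set of ordinals $X$ is contained in an $\OD$ set of cardinality at most $|X|+\mu_0$.
\end{theorem}
\begin{proof}
We first note a consequence of (1). Let $\mu\geq\mu_0$, and let $Y_n\in W$, for $n<\omega$, be sets of ordinals of size at most $\mu$. Cover the set of their $<_W$-ranks by an $\OD$ set $R$ of size at most $\mu_0$. The union of all sets of ordinals in $W$ that have size at most $\mu$ and $<_W$-rank in $R$ is then an $\OD$ set of size at most $\mu$ containing $\bigcup_nY_n$.

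Now let $\kappa$ be the least ordinal with a subset $X$ for which the conclusion fails, and put $\mu=|X|+\mu_0$. Clearly $|\kappa|>\mu$. By minimality, $\kappa$ is a cardinal of $W$ and $X$ is unbounded in $\kappa$. So by (2), $\kappa$ is a cardinal, and $\cf(\kappa)\leq\mu<\kappa$. In particular, $\mu^{+4}<\kappa$.

If $\cf(\kappa)=\omega$, then $X$ is a countable union of bounded sets, each of which is covered by an $\OD$ set of size at most $\mu$. If $\cf(\kappa)>\omega$, then $(\kappa,\mu)$ is suitable by the minimality of $\kappa$, and Theorem~\ref{main} applies. In both cases $X$ is covered by countably many $\OD$ sets of size at most $\mu$, and hence by one. This is a contradiction.
\end{proof}

Next we answer Question~\ref{q2}. It matters here that Theorem~\ref{main} applies to ordinals which may fail to be cardinals.

\begin{theorem}\label{first}
Let $\kappa$ be a singular cardinal of uncountable cofinality. If every bounded subset of $\kappa$ is $\OD$, then every subset of $\kappa$ is $\OD$.
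\end{theorem}
\begin{proof}
Let $\theta=\cf(\kappa)$, and put
\[
\eta=\sup_{\alpha<\kappa}|\mathcal{P}(\alpha)|^W.
\]
Fix in $W$ an enumeration $\langle x_\xi:\xi<\eta\rangle$ of the bounded subsets of $\kappa$, without repetitions. For $\alpha<\kappa$, a set of $\rho<\kappa$ ordinals below $|\mathcal{P}(\alpha)|^W$ is coded, through a bijection in $W$, by a subset of $\rho\times\alpha$. Therefore
\begin{equation}\label{closed}
\text{every subset of $|\mathcal{P}(\alpha)|^W$ of size less than $\kappa$ belongs to $W$.}
\end{equation}

Let $X\subseteq\kappa$, let $\langle\kappa_i:i<\theta\rangle$ be increasing and cofinal in $\kappa$, and define $\xi_i$ by $x_{\xi_i}=X\cap\kappa_i$. Put $R=\{\xi_i:i<\theta\}$. It suffices to find $R'\subseteq R$ in $W$ containing $\xi_i$ for unboundedly many $i$, for then $X=\bigcup_{\xi\in R'}x_\xi$.

If the supremum defining $\eta$ is attained, then $R\in W$ by~(\ref{closed}). Otherwise $\cf(\eta)=\theta$ and $\eta\geq\kappa>\theta^{+4}$, so $(\eta,\theta)$ is suitable by~(\ref{closed}). Theorem~\ref{main} covers $R$ by countably many $\OD$ sets of ordinals of size at most $\theta$. As $\theta$ is regular and uncountable, one of them, say $Y$, contains $\xi_i$ for unboundedly many $i$. The order type of $Y$ is less than $\kappa$, so every subset of $Y$ is $\OD$, and we take $R'=R\cap Y$.
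\end{proof}

Finally we return to the local form of covering studied in~\cite{BCGHP}. Part (3) below includes their Theorem~1.5. Part (2) should be compared with the theorem of Goldberg and Poveda~\cite{GP} on successors of strong limit cardinals.

\begin{corollary}\label{local}
Let $\kappa$ be a singular cardinal of uncountable cofinality $\theta$. Suppose every bounded $X\subseteq\kappa$ is contained in an $\OD$ set of cardinality at most $|X|+\aleph_1$.
\begin{enumerate}
\item Every $X\subseteq\kappa$ is covered by countably many $\OD$ sets of cardinality at most $|X|+\aleph_1$.
\item $(\kappa^+)^{\HOD}=\kappa^+$.
\item If $\kappa$ is not an aleph fixed point of $\HOD$, or if $2^\theta<\kappa$, then a single $\OD$ set suffices in (1).
\end{enumerate}
\end{corollary}
\begin{proof}
The pair $(\kappa,\mu)$ is suitable for every cardinal $\mu\in[\theta,\kappa)$. In (1) and (3) we may assume that $X$ is unbounded and $|X|<\kappa$, so (1) is Theorem~\ref{main} with $\mu=|X|$.

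For (2), suppose $(\kappa^+)^W<\kappa^+$. Then $\rho=\cf((\kappa^+)^W)$ is less than $\kappa$, and we put $\mu=\rho+\theta$. By Proposition~\ref{singular} and Fact~\ref{noholes}, $W$ has a scale of length $(\kappa^+)^W$, modulo some proper ideal, on a small set $A\subseteq[\mu^+,\kappa)$ of $W$-regular cardinals. The pointwise supremum of a cofinal subsequence of length $\rho$ lies in $\prod A$ by Lemma~\ref{basic}(1). Theorem~\ref{domination} then bounds the scale by a member of $W\cap\prod A$, which is impossible.

For (3), it is enough to cover $X$ by an $\OD$ set $Z\subseteq\kappa$ with $|Z|<\kappa$. The hypothesis of the corollary can then be applied inside the order type of $Z$.

Suppose first that $\kappa$ is not an aleph fixed point of $W$. Choose $\mu\in[|X|,\kappa)$ so large that the set $A$ of $W$-regular cardinals in $(\mu^{+4},\kappa)$ is small. Let $E\in W$ be a small club of $\kappa$ consisting of $W$-singular cardinals above $\min(A)$. By Fact~\ref{interval}, we can choose in $W$, for each $\delta\in E$, a cofinal family $Y_\delta\subseteq[\delta]^{\mu^{+4}}$ of size $\max\pcf(A\cap\delta)$. Pick $F(\delta)\in Y_\delta$ containing $X\cap\delta$, and take $P\subseteq\bigcup_\delta Y_\delta$ from Proposition~\ref{capture}. Then $Z=\bigcup P$ works.

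Suppose next that $2^\theta<\kappa$. Here a rank argument in the style of~\cite{497} is enough. Put $\mu=|X|$, and use Proposition~\ref{singular}, for the pair $(\kappa,\theta)$, to fix a cofinal $E\subseteq\kappa$ in $W$ of size $\theta$. For $U\in[\kappa]^{\leq\mu}$ and $\delta\in E$, let $Y^U_\delta$ be the $<_W$-least set of ordinals of size at most $\mu$ containing $U\cap\delta$, and let $F_U(\delta)$ be its $<_W$-rank. Eventual domination of ordinal functions on $E$ is well-founded. Let $\mathcal{U}$ be the $\OD$ family of those $U$ for which $F_U$ has the same rank in this ordering as $F_X$. Let $\mathcal{U}_0\subseteq\mathcal{U}$ be maximal such that the functions $F_U$, for $U\in\mathcal{U}_0$, are pairwise eventually different.

We claim $|\mathcal{U}_0|\leq2^\theta$. Otherwise, well-order $\mathcal{U}_0$, and colour a pair $U<U'$ by some $\delta$ with $F_U(\delta)>F_{U'}(\delta)$, or by one extra colour if there is no such $\delta$. The Erd\H{o}s--Rado Theorem gives an infinite homogeneous set, and its colour must be the extra one. But then $F_{U'}$ eventually dominates $F_U$ for some $U,U'\in\mathcal{U}_0$, although their ranks are equal.

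By maximality, each $U'\in\mathcal{U}$ satisfies $Y^{U'}_\delta=Y^U_\delta$ for some $U\in\mathcal{U}_0$ and unboundedly many $\delta$. Hence the $\OD$ set $Z=\bigcup\mathcal{U}$ contains $X$ and is contained in $\bigcup\{Y^U_\delta:U\in\mathcal{U}_0,\ \delta\in E\}$. So $|Z|\leq2^\theta\cdot\mu<\kappa$.
\end{proof}

All of our proofs allow a set of ordinals $x$ as a parameter, so the results hold equally for $\HOD_x$.

\section{Questions}

Some hypothesis on countable sets is needed in Theorem~\ref{magidor}, as Prikry forcing shows. The role of the other hypothesis is less clear.

\begin{question}
Does Theorem~\ref{magidor} remain true without the assumption that $\HOD$ computes cardinals correctly?
\end{question}

We used that assumption only to obtain $\mu^{+4}<\kappa$. Without it, our proof still shows that the first failure would occur at a cardinal $\kappa$ of $\HOD$ with $\mu^+<\kappa<\mu^{+4}$.

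There is also the case left over from Corollary~\ref{local}.

\begin{question}
Can a single set be used in Corollary~\ref{local}(1) when $\kappa$ is an aleph fixed point of $\HOD$ and $2^{\cf(\kappa)}\geq\kappa$?
\end{question}

The obstacle to our method is familiar from the cov vs.\ pp problem at countable cofinality. The construction in Theorem~\ref{main} produces its cover in $\omega$ steps, and we have no bound on the sequence of steps.

\end{document}
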